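\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{{}^{o}M}

\begin{document}

\title{The Whittaker Plancherel Theorem for arbitrary unitary representations of unipotent and amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hilbert bundle version of the Whittaker Plancherel Theorem for a real reductive group from generic characters of a maximal unipotent subgroup to generic unitary representations of any dimension. We extend the direct integral version to every unitary representation of every closed amenable subgroup. The main step shows that, in the generic case, the induced representation has a dense space of vectors whose matrix coefficients are Harish-Chandra Schwartz functions modulo the center.
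\end{abstract}

\section{Introduction}

In \cite[Section 7]{W}, Wallach proved that if $\chi$ is a generic character of a maximal unipotent subgroup $N_o$ of a real reductive group $G$, then the Jacquet integrals identify $L^2(N_o\backslash G,\chi)$ with the invariant $L^2$ cross-sections of certain Hilbert bundles. His proof uses the inversion formula of \cite{WPT} and Harish-Chandra's Maass--Selberg relations \cite{HCV}. Van den Ban has since given a complete proof of those relations \cite{B2}, building on \cite{B1}. Other proofs of the Plancherel formula, which integrate tempered matrix coefficients against $\chi$, are in \cite[Section 6.3]{SV} for $p$--adic groups and in \cite[Section 2.14]{BP}. Gomez \cite{Go} treats characters of the Siegel unipotent radical of a group of tube type. In all of this work one induces from a character. For infinite dimensional inducing representations there is Mackey--Anh reciprocity (see \cite{Anh} and, for rank one groups, \cite{Ma}). It applies only outside an unspecified set of Plancherel measure zero.

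In this paper we remove the hypotheses on the inducing representation. Call a unitary representation $\eta$ of $N_o$ generic if no non-zero vector is fixed by the unipotent radical of a proper standard parabolic subgroup. Theorem \ref{bundle} says that for every such $\eta$
\[
L^2(N_o\backslash G,\eta)\cong\bigoplus_{P}\Gamma^2(\mathbb{W}_\eta(P))^{W_P}.
\]
The measure is Harish-Chandra's, the map is given by Jacquet integrals, and the Weyl group $W_P$ acts by a strongly continuous unitary cocycle. The case $\dim\eta=1$ is Wallach's theorem. We deduce this from a Plancherel theorem for generic unitary representations of the minimal parabolic subgroup (Theorem \ref{planch}). In Theorem \ref{final} we drop genericity and decompose $\Ind_H^G\tau$ for \emph{every} closed amenable subgroup $H$ and \emph{every} unitary representation $\tau$. This covers all closed solvable subgroups, connected or not. It also covers the tensor product of a unitary principal series with an arbitrary unitary representation of $G$.

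As in \cite{W}, the multiplicities are expressed in terms of the discrete series of Levi subgroups. We do not compute these discrete multiplicities in terms of Harish-Chandra parameters. There is one real difference from the case of characters. The fibers must be formed from the \emph{square integrable} Whittaker maps, and the appendix shows that this condition cannot be omitted, even for irreducible generic $\eta$.

We follow \cite{WPT,SV,BP} in taking Harish-Chandra's Plancherel Theorem as the starting point, but the proofs of our theorems use no earlier Whittaker theory. The key estimate, Theorem \ref{decay}, allows us to apply Harish-Chandra's formula directly to the matrix coefficients of the induced representation. It combines quantitative forms of two classical ideas, the Mautner phenomenon \cite{Mo} and Bruhat's orbit by orbit analysis. The transform in Section \ref{sec:HC} is an instance of parabolic restriction, which is studied by $C^*$--algebraic methods in \cite{CCH}.

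\section{Notation}

Let $G$ be a real reductive group in Harish-Chandra's class. Fix an Iwasawa decomposition $G=N_oA_oK$ and the minimal parabolic subgroup $P_o=M_oA_oN_o$. For a standard parabolic subgroup we write $P=M_PN_P$ and $M_P=A_P\,\oM_P$, and $\bar P=M_P\bar N_P$ is its opposite. In particular $G=A_G\times{}^oG$, and ${}^oG$ has compact center. Let $\Delta$ be the set of simple roots of $\fa_o$ in $\fn_o$. For $\alpha\in\Delta$ put $\fn_\alpha=\mathfrak g_\alpha+\mathfrak g_{2\alpha}$, and let $\fn^\alpha$ be the ideal of $\fn_o$ generated by $\mathfrak g_\alpha$. The groups $N^\alpha=\exp\fn^\alpha$ are the unipotent radicals of the maximal standard parabolic subgroups. A unitary representation of $N_o$ or $P_o$ is \emph{generic} if no $N^\alpha$ fixes a non-zero vector. For characters of $N_o$ this is the usual notion.

Hilbert spaces are separable and their tensor products are completed. If $H\subset G$ is closed, put $\delta_H(x)=|\det\Ad(x)_{|\mathfrak h}|$. The unitarily induced representation $\Ind_H^G\tau$ acts by right translation on functions with $f(xg)=\delta_H(x)^{1/2}\tau(x)f(g)$. We give $K$ and $K\cap M_P$ mass one and normalize $d\bar n$ so that
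\begin{equation}\label{meas}
\int_K\varphi(k)dk=\int_{K\cap M_P}\int_{\bar N_P}\varphi(k\bar n)\,d\bar n\,dk
\end{equation}
when $\varphi(bg)=\delta_{P_o}(b)\varphi(g)$ for $b\in P_o$. The product measure $dm$ on $A_P\times\oM_P$ is chosen so that $dg=\delta_P(m)\,d\bar n\,dm\,dk$ for $g=\bar nmk$. The measure $d\nu$ on $\fa_P^*$ is dual to $da$.

Let $\mathcal P(G)$ be a set of standard representatives of the associativity classes of cuspidal parabolic subgroups. Let $\mathcal E_2(\oM_P)$ be a set of representatives of the discrete series of $\oM_P$, with formal degrees $d(\sigma)$. Sums over $P,\sigma$ run over these sets. The Weyl group $W_P$ of $A_P$ acts on $\mathcal E_2(\oM_P)\times\fa_P^*$. We call $\nu\in\fa_P^*$ regular if it is orthogonal to no root of $\fa_P$. Fix an open set $U_P$ of regular elements, stable under translation by $\fa_G^*$, whose $W_P$--translates are disjoint and cover almost all of $\fa_P^*$.

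Put $H_{P,\sigma}=\Ind_{K\cap M_P}^K\sigma$. For $u\in H_{P,\sigma}$ set
\[
u_\nu(\bar namk)=\delta_P(a)^{-1/2}a^{i\nu}\sigma(m)u(k),\qquad(\pi_{\sigma,\nu}(g)u)(k)=u_\nu(kg).
\]
Thus $\pi_{\sigma,\nu}$ is induced from $\bar P$, and it is unitary for real $\nu$. If $\mathcal W$ is a Hilbert space and $z\in\mathcal W\otimes H_{P,\sigma}$, then $z[u]\in\mathcal W$ denotes the contraction given by $(\lambda\otimes v)[u]=\langle v,u\rangle\lambda$. The same notation is used with $H_\sigma$ in place of $H_{P,\sigma}$.

Let $\|g\|$ be a norm on $G$, let $\Xi$ be the basic spherical function, and let $\mathcal C(G)$ be the Harish-Chandra Schwartz space. We use the following known results.

\begin{enumerate}
\item[(H1)] (See \cite{RRG,CCH}.) For large $d$, the function $\Xi(g)^2(1+\log\|g\|)^{-d}$ is integrable on $G$, and $\Xi(g)(1+\log\|g\|)^{-d}$ is integrable on $\bar N_P$. The space $\mathcal C(G)$ embeds continuously in the reduced $C^*$--algebra. If $\Phi\in\mathcal C(G)$ then $m\mapsto\delta_P(m)^{1/2}\int_{\bar N_P}\Phi(\bar nm)d\bar n$ is in $\mathcal C(M_P)$. For $K$--finite $u,v$ and complex $\nu$,
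\[
\int_K|\langle u_\nu(kg),v(k)\rangle|dk\le C_{u,v}\|g\|^{c\|\operatorname{Im}\nu\|}\,\Xi(g).
\]
\item[(H2)] (\cite{HC}.) If $\Phi\in\mathcal C(G)$ is $K\times K$--finite then
\[
\Phi(e)=\sum_{P,\sigma}d(\sigma)\int_{\fa_P^*}\operatorname{tr}\pi_{\sigma,\nu}(\Phi)\,\mu(\sigma,\nu)\,d\nu .
\]
The density $\mu$ includes all constants. It is continuous, positive for regular $\nu$, and invariant under $W_P$ and under translation by $\fa_G^*$.
\item[(H3)] (Bruhat and Harish-Chandra; see \cite[Theorem 10.7]{BS}.) The $\pi_{\sigma,\nu}$ with $P\in\mathcal P(G)$, $\sigma\in\mathcal E_2(\oM_P)$ and $\nu\in U_P$ are irreducible and pairwise inequivalent.
\item[(H4)] (\cite{KS}.) For $s\in W_P$ there are unitary operators $A_s(\sigma,\nu)$, strongly continuous in $\nu\in\fa_P^*$, that intertwine $\pi_{\sigma,\nu}$ with $\pi_{s\sigma,s\nu}$.
\end{enumerate}

In estimates, $C,c,\varepsilon$ are positive constants and $p$ is a continuous seminorm. They may change from line to line. They do not depend on the parameter $T\ge2$ or, unless indicated, on the vectors involved.

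\section{An averaging lemma}

Let $(\tau,H_\tau)$ be a unitary representation of $N_o$, and let $\|\xi\|_r$ be the Sobolev norm of order $r$ on its smooth vectors. We write $Y\xi$ for $d\tau(Y)\xi$. Grade $\fn_o$ by the height of the roots, and let $D_T$ be the automorphism that acts by $T^j$ in degree $j$. For each graded subalgebra $\mathfrak s$ fix a non-negative $\psi\in C_c^\infty(\mathfrak s)$ of integral one and set
\[
I_T^{\mathfrak s}=\int_{\mathfrak s}\psi(Y)\tau(\exp D_TY)\,dY .
\]
These operators are contractions, and they have the following properties.

\begin{enumerate}
\item[(a)] If $Y\in\mathfrak s$ then $YI_T^{\mathfrak s}$ and $I_T^{\mathfrak s}Y$ have norm $O(T^{-1})$.
\item[(b)] If $\mathfrak s$ is an ideal then $\|I_T^{\mathfrak s}\xi\|_r\le C_r\|\xi\|_r$.
\item[(c)] If $\{Y_l\}$ is a basis of $\mathfrak s$ with dual basis $\{y_l\}$, then $1-I_T^{\mathfrak s}=\sum_lY_lb_{T,l}$, where
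\[
b_{T,l}=-\int_{\mathfrak s}\int_0^1\psi(Y)y_l(D_TY)\tau(\exp tD_TY)\,dt\,dY .
\]
\end{enumerate}

For (a), move the derivative onto $\psi$; an element of degree $j$ produces the factor $T^{-j}$. For (b), note that $N_o$ acts on $\mathfrak s$ preserving Lebesgue measure. The same computation then shows that all iterated commutators of elements of $\fn_o$ with $I_T^{\mathfrak s}$ have norm $O(T^{-1})$. Property (c) is the fundamental theorem of calculus.

\begin{lemma}\label{mautner}
If $\alpha\in\Delta$ and $Z\in\fn^\alpha$, then there exist $C,\varepsilon,r$ such that
\[
\|I_T^{\fn_\alpha}Z\xi\|\le CT^{-\varepsilon}\|\xi\|_r,\qquad\xi\in H_\tau^\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathfrak j$ be the space of all $Z\in\fn_o$ that satisfy such an estimate. It contains $\fn_\alpha$ by (a). Let $\mathfrak i$ be the largest graded ideal of $\fn_o$ contained in $\mathfrak j$. It suffices to show that every homogeneous element of $\mathfrak j$ lies in $\mathfrak i$.

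Suppose not, and take a homogeneous $Y\in\mathfrak j-\mathfrak i$ of maximal degree. Then $\mathfrak i+\mathbb RY$ is not an ideal, so $\ad Y$ is a non-zero nilpotent operator on $\fn_o/\mathfrak i$. Hence there is a homogeneous $X$ such that
\[
Z=[Y,X]\notin\mathfrak i,\qquad Z_k=(\ad Y)^kX\in\mathfrak i\quad(k\ge2).
\]
We show that $Z\in\mathfrak j$, which contradicts the choice of $Y$.

Let $d=\dim\fn_o$, $R\ge2$ and $\xi'=I^{\mathfrak i}_{R^d}\xi$. By (a) and (b) we have $\|Z_k\xi'\|\le CR^{-d}\|\xi\|$ and $\|\xi'\|_2\le C\|\xi\|_2$. Apply the identity
\[
X\tau(\exp tY)=\tau(\exp tY)\Big(X-tZ+\sum_{k=2}^d\frac{(-t)^k}{k!}Z_k\Big)
\]
to $\xi'$ and take the inner product with $Z\xi'$. Since $X$ is skew-symmetric, this gives
\[
|\langle\tau(\exp tY)Z\xi',Z\xi'\rangle|\le C(1+|t|)^{-1}\|\xi\|_2^2,\qquad|t|\le R .
\]
Put $L_R=R^{-1}\int_0^R\tau(\exp tY)dt$. Integrating, we find that $\|L_RZ\xi'\|\le CR^{-1/3}\|\xi\|_2$. Now
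\[
Z\xi=L_RZ\xi'-Y\int_0^R(1-t/R)\tau(\exp tY)Z\xi'\,dt+Z(1-I^{\mathfrak i}_{R^d})\xi .
\]
Expand the last term using (c) and $ZY_l=Y_lZ+[Z,Y_l]$. The last two terms become a sum of vectors $Y'\xi''$, where $Y'$ runs through a fixed basis of $\mathfrak i+\mathbb RY\subset\mathfrak j$ and $\|\xi''\|_r\le R^{c_r}\|\xi\|_{r+1}$. Therefore, for some $r$,
\[
\|I_T^{\fn_\alpha}Z\xi\|\le C(R^{-1/3}+R^cT^{-\varepsilon})\|\xi\|_{r+2}.
\]
Take $R=2T^{\varepsilon/(c+1)}$.
\end{proof}

Now let $\tau$ be a unitary representation of $P_o$. A \emph{test space} for $\tau$ is a smooth Fr\'echet representation $V$ of $P_o$ of moderate growth, embedded continuously, equivariantly and densely in $H_\tau$, such that
\begin{equation}\label{test}
\|I_T^{\fn_\alpha}\xi\|\le T^{-\varepsilon}p(\xi),\qquad\xi\in V,\ \alpha\in\Delta .
\end{equation}
Moderate growth means that for each $p$ there are $p'$ and $c$ with $p(\tau(b)\xi)\le\|b\|^cp'(\xi)$. Let $E\subset U(\fn_o)$ be the product of the subspaces $\fn^\alpha$, $\alpha\in\Delta$, in some order. It is finite dimensional and $\Ad(P_o)$--stable.

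\begin{corollary}\label{exist}
The representation $\tau$ has a test space if and only if it is generic. In that case $EH_\tau^\infty$, topologized as a quotient of $E\otimes H_\tau^\infty$, is one.
\end{corollary}

\begin{proof}
By (\ref{test}), an $N^\alpha$--fixed vector is orthogonal to any test space. Conversely, let $\tau$ be generic. Since $\fn^\alpha$ is an ideal, $E\subset\fn^\alpha U(\fn_o)$, so Lemma \ref{mautner} gives (\ref{test}). It remains to prove density. Let $D\subset H_\tau^\infty$ be $N_o$--stable and dense in $H_\tau$. A vector orthogonal to $\fn^\alpha D$ is fixed by $N^\alpha$, so $\fn^\alpha D$ is again dense, and it is $N_o$--stable. Apply this once for each $\alpha$.
\end{proof}

\section{A Bruhat lemma and the key estimate}

Fix a generic unitary representation $\tau$ of $P_o$ and a test space $V$. Put $(\Pi,\cH)=\Ind_{P_o}^G\tau$. Let $\cD\subset\cH$ be the dense $G$--stable subspace of smooth $V$--valued functions, with the topology of $C^\infty(K,V)$. On $\mathcal X=P_o\backslash G$ define $|f|(P_ok)=\|f(k)\|$ for $k\in K$, and let $|f|_\infty$ be the maximum of this function. The definition of $\Xi$ gives
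\begin{equation}\label{trivial}
|\langle\Pi(g)f,h\rangle|\le|f|_\infty|h|_\infty\,\Xi(g).
\end{equation}
A family of linear operators $S_T$ on $\cD$ is called \emph{moderate} if for each $p$ there are $p'$ and $c$ with $p(S_Tf)\le T^cp'(f)$. Sums and products of moderate families are moderate.

Embed $\mathcal X$ in $\operatorname{End}(\mathfrak g)$ by sending $P_og$ to the orthogonal projection onto $\Ad(g)^{-1}\fn_o$, and use the resulting $K$--invariant distance. The Bruhat cells are then semi-algebraic, as are their parametrizations by exponential coordinates. For a standard parabolic subgroup $Q$ let $\mathcal Z_Q$ be the complement in $\mathcal X$ of the open set $P_o\backslash Q\bar N_Q$. Recall that a semi-algebraic function of $t$ that tends to $0$ at infinity is $O(t^{-\varepsilon})$. Hence, if $Q\ne G$,
\begin{equation}\label{loj}
\operatorname{dist}(x\exp Y,\mathcal Z_Q)\le C\|Y\|^{-\varepsilon},\qquad x\in P_o\backslash Q,\ Y\in\bar\fn_Q .
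\end{equation}
For the same reason, the point of a Bruhat cell with coordinate $Y$ is within $C\|Y\|^{-\varepsilon}$ of the boundary of that cell.

\begin{lemma}\label{bruhat}
Let $Q\neq G$ be standard and let $\{X_i\}$ be a basis of $\bar\fn_Q$. There are moderate families $S_{T,i},e_T,o_T$ such that for $f\in\cD$
\[
f=\sum_iX_iS_{T,i}f+e_Tf+o_Tf,\qquad|e_Tf|_\infty\le T^{-1}p(f).
\]
Furthermore, $o_Tf$ vanishes within distance $T^{-c}$ of $\mathcal Z_Q$, and it is supported in $Q\exp\{Y\in\bar\fn_Q\mid\|Y\|\le T^c\}$.
\end{lemma}

\begin{proof}
List the $\bar N_o$--orbits $\mathcal O_1,\dots,\mathcal O_n$ in $\mathcal Z_Q$ by increasing dimension, so that each $\mathcal Z_j=\mathcal O_1\cup\dots\cup\mathcal O_j$ is closed. By induction on $j$ we construct $\Lambda_T=1-\sum_iX_iS_{T,i}$, with $S_{T,i}$ moderate, such that
\begin{equation}\label{small}
|\Lambda_Tf|\le T^{-1}p(f)
\end{equation}
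on $\mathcal Z_j$. The function $|\Lambda_Tf|$ has Lipschitz constant at most $T^cp(f)$. So (\ref{small}) then also holds, with new $p$ and $c$, within distance $T^{-c}$ of $\mathcal Z_j$. For $j=0$ take $\Lambda_T=1$.

Assume that $\Lambda_T$ has been found for $j-1$. Write $\mathcal O_j=P_o\backslash P_ow\bar N_o$ with $w\in N_K(A_o)$. Let $h_Q\in\fa_o$ be dominant with centralizer $M_Q$. Since $w\notin M_Q$, the element $\Ad(w)h_Q$ is not dominant. Thus there is $\alpha\in\Delta$ with
\[
\Ad(w)^{-1}\fn_\alpha\subset\bar\fn_Q .
\]
We work in the open chart $\bar n\mapsto P_o\bar nw$, $\bar n\in\bar N_o$, in which $\mathcal O_j$ is given by $\bar n\in w\bar N_ow^{-1}$. This chart misses $\mathcal Z_{j-1}$, because $A_o$ contracts it to $P_ow$ while $\mathcal Z_{j-1}$ is closed and $A_o$--stable.

Let $\{Y_l\}$ be a basis of $\fn_\alpha$. Define polynomials $c_{il}$ on the chart by letting $\sum_ic_{il}(\bar n)X_i$ be the orthogonal projection of $\Ad(\bar nw)^{-1}Y_l$ to $\bar\fn_Q$. Since $\bar N_o$ normalizes $\bar\fn_Q$, on $\mathcal O_j$ we have
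\[
\sum_ic_{il}(\bar n)X_i=\Ad(\bar nw)^{-1}Y_l .
\]
In particular the vector field $\sum_ic_{il}X_i$ vanishes on $\mathcal O_j$. The $X_i$ are tangent to $\mathcal O_j$ and preserve its $\bar N_o$--invariant measure. Integration by parts therefore shows that $\sum_iX_ic_{il}=0$ on $\mathcal O_j$. It follows that for $h\in\cD$
\begin{equation}\label{zero}
\sum_iX_i(c_{il}h)(\bar nw)=d\tau(Y_l)h(\bar nw)\quad\text{on }\mathcal O_j .
\end{equation}

Choose $\phi\in C_c^\infty(\bar\fn_o)$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball, and put $\phi_T(\exp Y)=\phi(T^{-c}Y)$. By the remark after (\ref{loj}), we can take $c$ so large that (\ref{small}) holds at every point of $\mathcal O_j$ where $\phi_T\ne1$. Let $T'$ be a power of $T$, to be chosen, and let $b_{T',l}$ be as in (c) for $\mathfrak s=\fn_\alpha$. For $h\in\cD$ define $h_l\in\cD$, supported in the chart, and an operator $\Lambda'_T$ by
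\[
h_l(\bar nw)=\phi_T(\bar n)\,b_{T',l}\,h(\bar nw),\qquad\Lambda_T'h=h-\sum_{i,l}X_i(c_{il}h_l).
\]
In the chart, $\mathfrak g$ acts by polynomial vector fields plus polynomial functions with values in $\mathbb C+d\tau(\mathfrak p_o)$. Also $\|\bar n\|\le T^c$ on the support of $\phi_T$, and $V$ has moderate growth. Hence the families $h\mapsto c_{il}h_l$ are moderate.

On $\mathcal Z_{j-1}$ we have $\Lambda'_Th=h$. On $\mathcal O_j$, (\ref{zero}) and (c) give
\[
\Lambda'_Th(\bar nw)=(1-\phi_T(\bar n))h(\bar nw)+\phi_T(\bar n)I_{T'}^{\fn_\alpha}h(\bar nw).
\]
Take $h=\Lambda_Tf$. The first term contributes at most $T^{-1}p(f)$ to $|\Lambda_T'h|$. By (\ref{test}) the second contributes at most $(T')^{-\varepsilon}T^cp(f)$, with $c$ and $p$ independent of $T'$. So if $T'$ is a large enough power of $T$, then $\Lambda'_T\Lambda_T$ satisfies (\ref{small}) on $\mathcal Z_j$. It has the required form because $1-\Lambda'_T\Lambda_T=(1-\Lambda_T)+(1-\Lambda'_T)\Lambda_T$. This completes the induction.

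We now have (\ref{small}) within distance $T^{-c}$ of $\mathcal Z_Q$. Choose $\vartheta_T\in C^\infty(\mathcal X)$ supported in this neighborhood, with $0\le\vartheta_T\le1$, equal to $1$ within distance $T^{-c}/2$ of $\mathcal Z_Q$, and with each derivative bounded by a power of $T$. Put $e_T=\vartheta_T\Lambda_T$ and $o_T=(1-\vartheta_T)\Lambda_T$. The last assertion follows from (\ref{loj}).
\end{proof}

\begin{theorem}\label{decay}
Assume that $G$ has compact center. There exist $\varepsilon>0$ and a continuous seminorm $p$ on $\cD$ such that
\[
|\langle\Pi(g)f,h\rangle|\le p(f)p(h)\|g\|^{-\varepsilon}\,\Xi(g),\qquad f,h\in\cD,\ g\in G.
\]
In particular $\Phi_{f,h}(g)=\langle\Pi(g)f,h\rangle$ defines an element of $\mathcal C(G)$.
\end{theorem}

\begin{proof}
Since $K$ acts equicontinuously on $\cD$, we may take $g=a$ in the closed positive chamber. Choose $\alpha\in\Delta$ with $R=a^\alpha$ maximal. Then $\|a\|\le CR^c$, and by (\ref{trivial}) we may assume that $R$ is large. Let $Q$ be the standard parabolic subgroup with $N_Q=N^\alpha$. The operators $\Ad(a)$ on $\bar\fn_Q$ and $\Ad(a)^{-1}$ on $\fn_Q$ have norm at most $R^{-1}$.

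Decompose $f$ by Lemma \ref{bruhat}. Since $\langle\Pi(a)Xf',h\rangle=-\langle\Pi(a)f',(\Ad(a)X)h\rangle$, the bound (\ref{trivial}) gives
\[
|\langle\Pi(a)(f-o_Tf),h\rangle|\le(T^cR^{-1}+T^{-1})\,p(f)p(h)\,\Xi(a).
\]
The group $Q$ is $K$--conjugate to the opposite of a standard parabolic subgroup. So Lemma \ref{bruhat} also holds with $\fn_Q$ in place of $\bar\fn_Q$, and with the complement of the open $Q$--orbit in place of $\mathcal Z_Q$. This complement contains $P_o\backslash Q$. Denote the resulting family by $o'$, and use it with a parameter $T'$. As above,
\[
|\langle\Pi(a)o_Tf,h-o'_{T'}h\rangle|\le T^c\big((T')^cR^{-1}+(T')^{-1}\big)p(f)p(h)\,\Xi(a).
\]
Fix one $c$ that works in all of these statements. Put $T'=T^{c+1}$ and $T=R^{1/(c+2)^2}$. Both bounds are then at most $2T^{-1}p(f)p(h)\Xi(a)$.

The function $\Pi(a)o_Tf$ is supported in $Q\exp\{Y\in\bar\fn_Q\mid\|Y\|\le T^cR^{-1}\}$, hence within $CT^cR^{-1}$ of $P_o\backslash Q$. On the other hand, $o'_{T'}h$ vanishes within $(T')^{-c}$ of $P_o\backslash Q$. For large $R$ the supports are disjoint, so $\langle\Pi(a)o_Tf,o'_{T'}h\rangle=0$. This proves the estimate. The left and right derivatives of $\Phi_{f,h}$ are functions of the same form, so $\Phi_{f,h}\in\mathcal C(G)$.
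\end{proof}

\section{The Harish-Chandra transform}\label{sec:HC}

For a standard parabolic subgroup $P$ set
\[
(\Pi_P,\cH_P)=\Ind_{P_o\cap M_P}^{M_P}(\tau_{|P_o\cap M_P}).
\]
Let $\cD_P$ be the space of $f\in\cD$ that vanish near $\mathcal Z_P$. For such $f$ define
\begin{equation}\label{radon}
r_Pf(m)=\delta_P(m)^{-1/2}\int_{\bar N_P}f(m\bar n)\,d\bar n,\qquad m\in M_P .
\end{equation}
The image $r_P\cD_P$ consists of all smooth $V$--valued elements of $\cH_P$, so it is dense.

\begin{proposition}\label{transform}
The map $r_P$ extends to a continuous linear map $\cD\to\cH_P$ such that for all $f,h\in\cD$
\begin{equation}\label{q}
\langle r_Pf,r_Ph\rangle=\int_{\bar N_P}\langle\Pi(\bar n)f,h\rangle\,d\bar n .
\end{equation}
It satisfies $r_P\Pi(\bar nm)=\delta_P(m)^{-1/2}\Pi_P(m)r_P$. If $P\ne G$ and $o_T$ is as in Lemma \ref{bruhat} for $Q=P$, then
\begin{equation}\label{tail}
\|r_Pf-r_Po_Tf\|\le T^{-1/2}p(f).
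\end{equation}
\end{proposition}

\begin{proof}
If $P=G$ then $r_P$ is the inclusion, so assume $P\ne G$. Let $q(f,h)$ be the right side of (\ref{q}). Apply Theorem \ref{decay} to ${}^oG$, which contains $\bar N_P$, and take a weighted geometric mean with (\ref{trivial}). By (H1) the integral converges absolutely, and for $0<t<1$
\[
|q(f,h)|\le\ell(f)\ell(h),\qquad\ell(f)=C_t|f|_\infty^{1-t}p(f)^t .
\]
Since $e_T$ is moderate, we can fix $t$ so small that $\ell(e_Tf)\le T^{-1/2}p(f)$.

The form $q$ is continuous and $\bar N_P$--invariant in each variable, so it vanishes if either argument lies in $\bar\fn_P\cD$. Thus $o_Tf$ may be replaced by $f-e_Tf$ in either argument. By (\ref{meas}), the identity (\ref{q}) holds on $\cD_P$. Hence
\[
\|r_Po_Tf-r_Po_{T'}f\|\le\ell(e_Tf)+\ell(e_{T'}f).
\]
So $r_Po_Tf$ has a limit $r'f$, and $r'$ satisfies (\ref{q}) and (\ref{tail}). We also obtain $\langle r'f,r_Ph\rangle=q(f,h)$ for $h\in\cD_P$. Since $r_P\cD_P$ is dense, this identity determines $r'f$. It shows that $r'$ extends $r_P$. It also carries the equivariance over from $\cD_P$, where it is a change of variables, because $q(\Pi(m)f,\Pi(m)h)=\delta_P(m)^{-1}q(f,h)$.
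\end{proof}

\section{The Plancherel space of a generic representation of $P_o$}

For $\sigma\in\mathcal E_2(\oM_P)$ consider the Hilbert space
\[
\cM_\tau(\sigma)=\Hom_{\oM_P}(H_\sigma,\cH_P).
\]
The $\sigma$--isotypic component of $\cH_P$ is $\cM_\tau(\sigma)\otimes H_\sigma$. Let $\mathrm{pr}_\sigma$ be the projection onto it. The group $A_P$ acts unitarily on $\cM_\tau(\sigma)$, so Borel functions of $\nu\in\fa_P^*$ act by the spectral theorem, with $a$ corresponding to $a^{i\nu}$. Let $\cM_\tau(\sigma)^+$ be the spectral subspace of $U_P$. By Proposition \ref{transform}, the formula
\[
S_{P,\sigma}f(g)=\mathrm{pr}_\sigma\,r_P\Pi(g)f
\]
defines a $G$--map from $\cD$ to $\Ind_{\bar P}^G(\cM_\tau(\sigma)\otimes\sigma)$. Restriction to $K$ identifies the latter space with $\cM_\tau(\sigma)\otimes H_{P,\sigma}$.

\begin{lemma}\label{unfold}
Assume that $G$ has compact center. The vectors $(S_{P,\sigma}f)[u]$, with $f\in\cD$ and $u$ a $K$--finite vector, are total in $\cM_\tau(\sigma)$. For $f,h\in\cD$ and $K$--finite $u,v$,
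\begin{multline}\label{coeff}
d(\sigma)\int_G\Phi_{f,h}(g)\overline{\langle\pi_{\sigma,\nu}(g)u,v\rangle}\,dg\\
=\int_{A_P}\langle a\cdot(S_{P,\sigma}f)[u],(S_{P,\sigma}h)[v]\rangle\,a^{-i\nu}da ,
\end{multline}
and both integrals converge absolutely. Furthermore, $\cM_\tau(\sigma)$ is a multiple of the regular representation of $A_P$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is orthogonal to all of these vectors. Then the continuous function $k\mapsto\lambda^*r_P\Pi(k)f$, which belongs to $H_{P,\sigma}$, is zero. So $\lambda^*r_P\cD=0$, and $\lambda=0$.

Put $F(k)=r_P\Pi(k)f$ and $F'(k)=r_P\Pi(k)h$. The integral over $G$ in (\ref{coeff}) equals
\[
\int_K\int_G\Phi_{f,h}(k^{-1}g)\overline{\langle u_\nu(g),v(k)\rangle}\,dg\,dk,
\]
which converges absolutely by Theorem \ref{decay} and (H1). Write $g=\bar namk_1$ and integrate over $\bar n$ using (\ref{q}). The powers of $\delta_P$ cancel, and we obtain
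\[
\int_{A_P}a^{-i\nu}\int_{K\times K}\int_{\oM_P}\langle\Pi_P(am)F(k_1),F'(k)\rangle\overline{\langle\sigma(m)u(k_1),v(k)\rangle}\,dm\,dk_1dk\,da .
\]
By (H1), the first factor of the inner integrand is a Schwartz function of $m$. We claim that
\[
d(\sigma)\int_{\oM_P}\langle\Pi_P(m)x,y\rangle\overline{\langle\sigma(m)w,w'\rangle}\,dm=\langle(\mathrm{pr}_\sigma x)[w],(\mathrm{pr}_\sigma y)[w']\rangle
\]
whenever $w,w'$ are $K\cap M_P$--finite and $\langle\Pi_P(\cdot)x,y\rangle\in L^2(\oM_P)$. Indeed, $\Pi_P$ is induced from an amenable group, so it is weakly contained in the regular representation. Thus $\Pi_P(\varphi)$ is defined for $\varphi\in\mathcal C(\oM_P)$, and by continuity $\langle\Pi_P(\varphi)x,y\rangle$ is given by the usual integral. For $\varphi=d(\sigma)\overline{\langle\sigma(\cdot)w,w'\rangle}$, the operator $\Pi_P(\varphi)$ vanishes on the orthogonal complement of the $\sigma$--isotypic component. On that component it is given by the Schur orthogonality relations. This proves the claim and (\ref{coeff}).

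By Theorem \ref{decay} and (H1), the left side of (\ref{coeff}) is holomorphic for small $\|\operatorname{Im}\nu\|$. So $\cM_\tau(\sigma)$ has a total sequence $x_j$ whose mutual spectral measures have real analytic densities. Hence $\cM_\tau(\sigma)=\int^\oplus\cM_\nu\,d\nu$, and the $x_j(\nu)$ are total in $\cM_\nu$ for almost all $\nu$. Each of their Gram determinants agrees almost everywhere with a real analytic function. Therefore $\dim\cM_\nu$ is constant almost everywhere.
\end{proof}

\begin{theorem}\label{planch}
Let $\tau$ be a generic unitary representation of $P_o$. The map
\[
f\mapsto\Big(|W_P|^{1/2}\,\mu(\sigma,\cdot)^{1/2}\,1_{U_P}\,S_{P,\sigma}f\Big)_{P,\sigma},\qquad f\in\cD,
\]
extends to a unitary equivalence
\begin{equation}\label{decomp}
\Ind_{P_o}^G\tau\cong\bigoplus_{P\in\mathcal P(G)}\ \bigoplus_{\sigma\in\mathcal E_2(\oM_P)}\Ind_{\bar P}^G\big(\cM_\tau(\sigma)^+\otimes\sigma\big).
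\end{equation}
If $G$ has compact center, then $\cM_\tau(\sigma)\cong L^2(\fa_P^*,\mathcal W_\sigma)$ for a Hilbert space $\mathcal W_\sigma$, and the corresponding summand is $\int_{U_P}^\oplus\mathcal W_\sigma\otimes\pi_{\sigma,\nu}\,d\nu$.
\end{theorem}

\begin{proof}
The map commutes with $G$. Neither the map nor the Hilbert spaces change if we replace $G$ by ${}^oG$, so we may assume that the center is compact. The last assertion follows from Lemma \ref{unfold}.

Regard $S_{P,\sigma}f$ as a function $\nu\mapsto\hat f(\sigma,\nu)\in\mathcal W_\sigma\otimes H_{P,\sigma}$. Then (\ref{coeff}) says that for almost all $\nu$
\begin{equation}\label{fiber}
\langle\hat f(\sigma,\nu)[u],\hat h(\sigma,\nu)[v]\rangle=d(\sigma)\int_G\Phi_{f,h}(g)\overline{\langle\pi_{\sigma,\nu}(g)u,v\rangle}\,dg .
\end{equation}
Let $f=h$ be $K$--finite, and sum over an orthonormal basis of vectors $u=v$ adapted to the $K$--types. This gives
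\[
\|\hat f(\sigma,\nu)\|^2=d(\sigma)\operatorname{tr}\pi_{\sigma,\nu}(\overline{\Phi_{f,f}}),
\]
which is $W_P$--invariant by (H4). Applying (H2) to $\overline{\Phi_{f,f}}$, we find
\[
\|f\|^2=\sum_{P,\sigma}|W_P|\int_{U_P}\|\hat f(\sigma,\nu)\|^2\mu(\sigma,\nu)\,d\nu .
\]
Both sides are sums over $K$--isotypic components, so this holds for all $f\in\cD$. Thus the map extends to an isometry.

Its image is closed and invariant. Since $G$ is of type I, (H3) implies that the projection onto the image is decomposable, with components $e(\sigma,\nu)\otimes1$ (see \cite[Sections 8.4 and 8.6]{Dix}). Let $x_j$ be a total sequence among the vectors $(S_{P,\sigma}f)[u]$. Since $\mu>0$ on $U_P$, the range of $e(\sigma,\nu)$ contains every $x_j(\nu)$ for almost all $\nu\in U_P$. So $e(\sigma,\nu)=1$ almost everywhere.
\end{proof}

\section{The Hilbert bundle version for generic representations of $N_o$}

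Let $\eta$ be a generic unitary representation of $N_o$. Since the $N^\alpha$ are normal in $P_o$, the representation $\tau=\Ind_{N_o}^{P_o}\eta$ is generic. We take $V=EH_\tau^\infty$. Induction in stages gives
\[
\cH=L^2(N_o\backslash G,\eta),\qquad\cH_P=L^2(A_P)\otimes L^2(N_o\cap M_P\backslash\oM_P,\eta),
\]
and we use the invariant measures that make these identifications unitary. Hence $\cM_\tau(\sigma)=L^2(A_P)\otimes Wh^2_\eta(\sigma)$, where
\[
Wh_\eta^2(\sigma)=\Hom_{\oM_P}\big(H_\sigma,L^2(N_o\cap M_P\backslash\oM_P,\eta)\big).
\]
Evaluation at the identity identifies this with the space of continuous $N_o\cap M_P$--maps $\lambda:H_\sigma^\infty\to H_\eta$ for which the functions $m\mapsto\lambda(\sigma(m)w)$ are square integrable on $N_o\cap M_P\backslash\oM_P$.

Let $\mathbb W_\eta(P)$ be the Hilbert bundle over $\mathcal E_2(\oM_P)\times\fa_P^*$ with fiber $Wh^2_\eta(\sigma)\otimes H_{P,\sigma}$, on which $G$ acts by $1\otimes\pi_{\sigma,\nu}$. Let $\Gamma^2(\mathbb W_\eta(P))$ be its space of $L^2$ cross-sections for the measure $\mu(\sigma,\nu)d\nu$.

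Let $\cD_c$ be the $G$--stable space of $f\in\cD$ with compact support in $N_o\backslash G$. Since $E$ is $\Ad(P_o)$--stable, $\cD_c\cap\cD_P$ contains the functions supported in $P\bar N_P$ given by
\begin{equation}\label{special}
f(nak\bar n)=\varphi(a,k,\bar n)\eta(n)\xi,
\end{equation}
where $\varphi\in C_c^\infty(A_o\times(K\cap M_P)\times\bar N_P)$ and $\xi\in EH_\eta^\infty$. The space $EH_\eta^\infty$ is dense in $H_\eta$ by the proof of Corollary \ref{exist}. So $\cD_c$ is dense in $\cH$. For a character it is all of $C_c^\infty(N_o\backslash G,\eta)$.

\begin{lemma}\label{compact}
If $f\in\cD_c$ is regarded as an $H_\eta$--valued function, then $r_Pf$ is given pointwise by (\ref{radon}). The integral
\[
\hat f(\sigma,\nu)(k)=\mathrm{pr}_\sigma\int_{A_P}a^{-i\nu}\,(r_P\Pi(k)f)(a\,\cdot\,)\,da
\]
converges absolutely and is holomorphic in a tube $\|\operatorname{Im}\nu\|<\varepsilon$. For every real $\nu$, the vectors $\hat f(\sigma,\nu)[u]$, with $f\in\cD_c$ and $u$ a $K$--finite vector, are total in $Wh^2_\eta(\sigma)$.
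\end{lemma}

\begin{proof}
We may assume that $P\neq G$. The map $\bar N_P\to N_o\backslash G$ is proper, so the integrand in (\ref{radon}) has compact support, locally uniformly in $m$. The first assertion follows from (\ref{q}) and Fubini's theorem, with $h$ of the form (\ref{special}).

The operator $o_T$ is built from differential operators, multiplications by functions, and fiberwise operators $\tau(n)$ with $n\in N_o$. None of these enlarges supports in $N_o\backslash G$. So if $r_Po_Tf(am)\ne0$ with $a\in A_P$ and $m\in\oM_P$, then $am\exp Y\in\operatorname{supp}f$ for some $Y\in\bar\fn_P$ with $\|Y\|\le T^c$. Taking Iwasawa components, we get $\|\log a\|\le c\log T+C_f$. By (\ref{tail}), the $L^2$ norm of $r_Pf$ outside this region is at most $T^{-1/2}p(f)$. Hence $e^{\varepsilon\|\log a\|}r_P\Pi(k)f$ is bounded in $\cH_P$, uniformly in $k\in K$. This gives convergence, holomorphy and continuity in $k$.

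For fixed $\nu$ and $f$ as in (\ref{special}), the integrals $\int_{A_P}a^{-i\nu}r_Pf(a\,\cdot\,)da$ span a dense subspace of $L^2(N_o\cap M_P\backslash\oM_P,\eta)$. Totality now follows as in Lemma \ref{unfold}.
\end{proof}

\begin{theorem}\label{bundle}
Let $\eta$ be a generic unitary representation of $N_o$.

1. For $s\in W_P$ there are unique unitary operators
\[
C_s(\sigma,\nu):Wh^2_\eta(\sigma)\otimes H_{P,\sigma}\to Wh^2_\eta(s\sigma)\otimes H_{P,s\sigma},
\]
strongly continuous in $\nu\in\fa_P^*$, such that $\hat f(s\sigma,s\nu)=C_s(\sigma,\nu)\hat f(\sigma,\nu)$ for all $f\in\cD_c$. They define an action of $W_P$ on $\mathbb W_\eta(P)$ that commutes with $G$.

2. The map $f\mapsto\hat f$ extends to a unitary $G$--isomorphism
\[
L^2(N_o\backslash G,\eta)\longrightarrow\bigoplus_{P\in\mathcal P(G)}\Gamma^2(\mathbb W_\eta(P))^{W_P}.
\]
\end{theorem}

\begin{proof}
The factor $A_G$ contributes only a Euclidean Fourier transform, so we may assume that the center is compact. By continuity, (\ref{fiber}) holds for all real $\nu$ when $f,h\in\cD_c$. Put $A=A_s(\sigma,\nu)$. The right side of (\ref{fiber}) is unchanged when $(\sigma,\nu,u,v)$ is replaced by $(s\sigma,s\nu,Au,Av)$. By Lemma \ref{compact}, the assignment
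\[
\hat f(\sigma,\nu)[u]\mapsto\hat f(s\sigma,s\nu)[Au]
\]
therefore extends to a unitary operator $B_s(\sigma,\nu):Wh^2_\eta(\sigma)\to Wh^2_\eta(s\sigma)$. Both sides are continuous in $\nu$, and the vectors on the left are total for each $\nu$. So $B_s$ is strongly continuous. Put $C_s=B_s\otimes A_s$. This operator commutes with $G$ and satisfies the required identity.

If $\nu\in W_PU_P$ then $\pi_{\sigma,\nu}$ is irreducible. The closed span of the $\hat f(\sigma,\nu)$ is $G$--invariant, so it has the form $\mathcal W'\otimes H_{P,\sigma}$. By Lemma \ref{compact} it is the whole fiber. For these $\nu$ this gives uniqueness and the relation $C_{st}(\sigma,\nu)=C_s(t\sigma,t\nu)C_t(\sigma,\nu)$. Both extend to all $\nu$ by continuity.

Restriction to $\mathcal E_2(\oM_P)\times U_P$, multiplied by $|W_P|^{1/2}$, is a unitary map from the invariant $L^2$ cross-sections onto all $L^2$ cross-sections over that set. So 2. follows from Theorem \ref{planch}.
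\end{proof}

We next express the transform and its inverse in terms of Jacquet integrals. For $\lambda\in Wh^2_\eta(\sigma)$ and $K$--finite $u$ put
\[
J(\nu,\lambda,u)(g)=\int_{N_P}\eta(n)^{-1}\lambda(u_\nu(ng))\,dn .
\]
The Sobolev inequality gives $\|\lambda(\sigma(ak)w)\|\le C_{\lambda,w}\,\delta_{P_o\cap M_P}(a)^{1/2}$ for $a\in A_o\cap\oM_P$ and $k\in K\cap M_P$. So $J$ is dominated by a Gindikin--Karpelevich integral, and it converges absolutely when $(\operatorname{Im}\nu,\beta)>0$ for all roots $\beta$ in $\fn_P$. Let $\nu$ be in this cone and in the tube of Lemma \ref{compact}. For $f\in\cD_c$ and a suitable normalization of the measures, writing $g=m\bar nk$ gives
\begin{align*}
\langle\hat f(\sigma,\bar\nu),\lambda\otimes u\rangle&=\int_{N_o\cap M_P\backslash G}\langle f(g),\lambda(u_\nu(g))\rangle\,dg\\
&=\int_{N_o\backslash G}\langle f(g),J(\nu,\lambda,u)(g)\rangle\,dg .
\end{align*}
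Thus Lemma \ref{compact} continues the Jacquet integral, as a functional on $\cD_c$, across the unitary axis, and $\hat f$ is the pairing with this continuation. The inverse of the isomorphism in Theorem \ref{bundle} is the restriction to invariant cross-sections of the adjoint of $f\mapsto\hat f$. That adjoint sends $\varphi(\nu)\lambda\otimes u$, for $\varphi\in C_c(\fa_P^*)$, to the weakly defined wave packet $\int\varphi(\nu)J(\nu,\lambda,u)\mu(\sigma,\nu)d\nu$.

If $\eta$ is a generic character, then every continuous Whittaker functional on $H_\sigma^\infty$ is square integrable (\cite{WPT}; see \cite[Section 4]{W}). In this case Theorem \ref{bundle} is the main theorem of \cite{W}, where it is written in terms of the complex conjugate bundle.

\section{The direct integral version for amenable subgroups}

We call a subgroup \emph{standard amenable} if it has the form $H=K'A'N_Q$. Here $Q$ is a standard parabolic subgroup, $A'\subset A_o$ is closed and connected, and $K'\subset K\cap M_Q$ is closed and normalizes $A'$. Examples are $N_o$, $P_o$ and $K$. The following lemma is well known in substance.

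\begin{lemma}\label{amen}
Every closed amenable subgroup of $G$ is conjugate to a subgroup of a standard amenable subgroup.
\end{lemma}

\begin{proof}
Let $Q$ be minimal among the parabolic subgroups that contain the given group; $Q=G$ is allowed. We may assume that $Q$ is standard. It acts on the symmetric space $\oM_Q/K\cap M_Q$. By \cite{AB}, an amenable group of isometries of this space fixes a point at infinity or preserves a flat, possibly a point. The stabilizers in $Q$ of the points at infinity are smaller parabolic subgroups, so the second case holds. After conjugation by $M_Q$, the flat is the orbit of the origin under a closed connected subgroup $A_1\subset A_o\cap\oM_Q$. Its stabilizer in $Q$ is $N_{K\cap M_Q}(A_1)\,A_1A_Q\,N_Q$.
\end{proof}

Fix a standard amenable $H=K'A'N_Q$ and a unitary representation $\tau$ of $H$. Put $\Delta^Q=\{\alpha\in\Delta\mid N^\alpha\subset N_Q\}$. We call $\tau$ \emph{generic} if no $N^\alpha$ with $\alpha\in\Delta^Q$ fixes a non-zero vector.

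For a standard $P$ let $\cH_P(H,\tau)$ be the space of measurable $F:G\to H_\tau$ such that
\[
F(xg\bar n)=\delta_H(x)^{1/2}\tau(x)F(g),\qquad\|F\|^2=\int_{H\backslash G}\beta(g)\|F(g)\|^2<\infty,
\]
for $x\in H$ and $\bar n\in\bar N_P$. Here $\beta\ge0$ is a function on $H\backslash G$ with $\int_{\bar N_P}\beta(g\bar n)d\bar n=1$ almost everywhere. To obtain one, take a left $P$--invariant function with this property on $P\bar N_P$ and average it over $K'$. By Fubini's theorem the norm does not depend on $\beta$. The group $M_P$ acts unitarily by $F\mapsto\delta_P(m)^{-1/2}F(\,\cdot\,m)$. For $H=P_o$, the map $F\mapsto\delta_P^{-1/2}F_{|M_P}$ identifies this representation with $\cH_P$. We therefore set
\[
\cM_\tau(\sigma)=\Hom_{\oM_P}(H_\sigma,\cH_P(H,\tau))
\]
and define $\cM_\tau(\sigma)^+$ as before.

\begin{proposition}\label{genamen}
If $\tau$ is generic, then $\Ind_H^G\tau$ is unitarily equivalent to the right side of (\ref{decomp}).
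\end{proposition}

\begin{proof}
Put $H_0=A'N_Q\subset P_o$ and $\tau'=\Ind_{H_0}^{P_o}\tau$. By induction in stages, the spaces $\cH$ and $\cH_P$ attached to $\tau'$ are $\Ind_{H_0}^G\tau$ and $\cH_P(H_0,\tau)$. The group $K'$ acts unitarily on both by $(\kappa\cdot f)(g)=\tau(\kappa)f(\kappa^{-1}g)$. These actions commute with $G$ and $M_P$ respectively, and the invariants are $\Ind_H^G\tau$ and $\cH_P(H,\tau)$. It is enough to choose a test space for $\tau'$ for which the equivalence in Theorem \ref{planch} commutes with $K'$.

Let $A''$ be a complement to $A'$ in $A_o$. Then $\Sigma=A''M_o(N_o\cap M_Q)$ is a cross-section for $H_0\backslash P_o$. Let $V_1$ be the space of smooth $H_\tau^\infty$--valued elements of $H_{\tau'}$ all of whose right derivatives decrease on $\Sigma$ faster than every power of $\|\cdot\|$. The $H_0$-- and $\Sigma$--components of $b\in P_o$ have norm at most $C\|b\|^c$, so $V_1$ is a smooth Fr\'echet representation of moderate growth. Let $E_Q$ be the product of the $\fn^\alpha$ with $\alpha\in\Delta^Q$. It is $\Ad(Q)$--stable. Put $V=E_QV_1$, with the quotient topology.

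As in Corollary \ref{exist}, $V$ is dense and satisfies (\ref{test}) for $\alpha\in\Delta^Q$. If $\alpha\notin\Delta^Q$, then $N_\alpha=\exp\fn_\alpha$ acts on $\Sigma$ by right translation in the last factor. Hence $H_{\tau'}=L^2(N_\alpha,\mathcal K)$ for a Hilbert space $\mathcal K$, and $V_1$ maps continuously to $L^1(N_\alpha,\mathcal K)$. The operator $I_T^{\fn_\alpha}$ is convolution with a function of $L^2$ norm $O(T^{-1/2})$, so Young's inequality gives (\ref{test}). Thus $V$ is a test space.

Consider the smooth compactly supported sections over $H_0\backslash G$ with values in $E_Q\otimes H_\tau^\infty$. Let $\cD_0\subset\cH$ be their image under the pointwise map $Z\otimes\xi\mapsto Z\xi$. This space is dense and $K'$--stable. Since $E_Q$ is a $P_o$--module, induction from $H_0$ to $P_o$ commutes with tensoring by $E_Q$, and the pointwise map becomes the action of $E_Q$ through $d\tau'$. Hence $\cD_0\subset\cD$.

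Regard $r_Pf$ as an element of $\cH_P(H_0,\tau)$. Then (\ref{q}) reads
\[
\int_{H_0\backslash G}\langle r_Pf,h\rangle=q(f,h),\qquad f\in\cD_0,\ h\in\cD_0\cap\cD_P .
\]
Let $\kappa\in K'$, and let $h\in\cD_0$ be supported in the open conull set $P\bar N_P\cap\kappa P\bar N_P$. Then $h$ and $\kappa^{-1}\cdot h$ both lie in $\cD_P$, so
\[
\int_{H_0\backslash G}\langle r_P(\kappa\cdot f),h\rangle=q(\kappa\cdot f,h)=q(f,\kappa^{-1}\cdot h)=\int_{H_0\backslash G}\langle\kappa\cdot r_Pf,h\rangle .
\]
Therefore $r_P$ commutes with $K'$ on $\cD_0$. Since $\cD_0$ is $G$--stable and dense, so does the equivalence in Theorem \ref{planch}.
\end{proof}

Now let $\tau$ be arbitrary. The groups $N^\alpha$ with $\alpha\in\Delta^Q$ are normal in $H$. So the projections onto their fixed vectors commute with $\tau(H)$ and with one another. For a parabolic subgroup $R\supset Q$, let $\tau_R$ be the subrepresentation on which these projections are $1$ for $\alpha\in\Delta^R$ and $0$ for the other $\alpha$. Then $\tau=\bigoplus_R\tau_R$. The group $N_R$ is generated by the $N^\alpha$ with $\alpha\in\Delta^R$, so it acts trivially in $\tau_R$. Since $N^\alpha\subset(N^\alpha\cap M_R)N_R$, we see that $\tau_R$ is a generic representation of the standard amenable subgroup $H\cap M_R$ of $M_R$.

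\begin{theorem}\label{final}
Let $\tau_1$ be any unitary representation of any closed amenable subgroup $H_1$ of $G$. Conjugate $H_1$ into a standard amenable subgroup $H=K'A'N_Q$, and put $\tau=\Ind_{H_1}^H\tau_1$. Then
\[
\Ind_{H_1}^G\tau_1\cong\bigoplus_{R\supset Q}\ \bigoplus_{P\in\mathcal P(M_R)}\ \bigoplus_{\sigma\in\mathcal E_2(\oM_P)}\Ind_{\bar PN_R}^G\big(\cM_{\tau_R}(\sigma)^+\otimes\sigma\big),
\]
where $U_P$ and $\cM_{\tau_R}(\sigma)^+$ are formed relative to $M_R$. If $\int^\oplus\cM_\nu\,d\omega(\nu)$ is the spectral decomposition of $\cM_{\tau_R}(\sigma)$ under $A_P$, then the corresponding summand is
\[
\int_{U_P}^\oplus\cM_\nu\otimes\Ind_{\bar PN_R}^G(a^{i\nu}\otimes\sigma)\,d\omega(\nu).
\]
\end{theorem}

\begin{proof}
The group $H$ exists by Lemma \ref{amen}. We have
\[
\Ind_{H_1}^G\tau_1\cong\bigoplus_R\Ind_H^G\tau_R\cong\bigoplus_R\Ind_R^G\Ind_{H\cap M_R}^{M_R}\tau_R .
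\]
Apply Proposition \ref{genamen} to each $M_R$ and induce in stages. The last assertion holds because induction commutes with direct integrals.
\end{proof}

Taking $H=N_o$, we obtain the direct integral form of the Whittaker Plancherel Theorem with no hypothesis on the inducing representation.

\begin{corollary}
If $\eta$ is any unitary representation of $N_o$, then $L^2(N_o\backslash G,\eta)$ is equivalent to
\[
\bigoplus_{R\supset P_o}\ \bigoplus_{P\in\mathcal P(M_R)}\ \bigoplus_{\sigma\in\mathcal E_2(\oM_P)}\int_{U_P}^\oplus Wh^2_{\eta_R}(\sigma)\otimes\Ind_{\bar PN_R}^G(a^{i\nu}\otimes\sigma)\,d\nu .
\]
In particular, every representation unitarily induced from a closed subgroup of $N_o$ is contained in a multiple of $L^2(G)$.
\end{corollary}

\appendix

\section{An example}

The following shows that $Wh^2_\eta(\sigma)$ cannot be replaced by the space of all continuous Whittaker maps, even for the purpose of deciding which $\sigma$ occur.

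\begin{lemma}
For $G=Sp(4,\mathbb R)$ there exist an irreducible generic representation $\eta$ of $N_o$ and a discrete series representation $\sigma$ such that $Wh^2_\eta(\sigma)=0$, although there is a non-zero continuous $N_o$--map $H_\sigma^\infty\to H_\eta$.
\end{lemma}

\begin{proof}
Identify the Siegel unipotent radical $U$ with the symmetric $2\times2$ matrices $b$, and put $\psi(b)=e^{ib_{11}}$. Then $N_o=U\rtimes\{n_x\mid x\in\mathbb R\}$, and
\[
\psi(n_xbn_x^{-1})=e^{i(b_{11}+2xb_{12}+x^2b_{22})}.
\]
These characters are distinct, so $\eta=\Ind_U^{N_o}\psi$ is irreducible. It is generic because it is non-trivial on the center of $N_o$, which lies in both groups $N^\alpha$.

Let $\sigma$ be the holomorphic discrete series of large scalar weight $k$. Under the Siegel Levi subgroup, $\psi$ is conjugate to $e^{ib_{22}}$. Hence
\[
L^2(N_o\backslash G,\eta)\cong\int_{\mathbb R}^\oplus L^2(N_o\backslash G,\chi_t)\,dt,\qquad\chi_t(bn_x)=e^{i(b_{22}+tx)},
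\]
and $\chi_t$ is generic for $t\ne0$. The Gelfand--Kirillov dimension of $\sigma$ is $3<\dim N_o$, so $\sigma$ has no Whittaker functional for a generic character \cite{Ko}. Thus $Wh^2_\eta(\sigma)=0$.

Lift the bounded holomorphic function $e^{iz_{11}}$ on the Siegel half space to $G$ with weight $k$. The lift has moderate growth, transforms on the left by $\psi$, and generates the $(\mathfrak g,K)$--module of $\sigma$. The Casselman--Wallach theorem \cite[Chapter 11]{RRG} yields a continuous functional $\ell\ne0$ on $H_\sigma^\infty$ with $\ell\circ\sigma(b)=\psi(b)\ell$. If $Y\in\mathfrak u$ is the matrix unit in position $(2,2)$, then
\[
|x|^{2j}|\ell(\sigma(n_x)w)|=|\ell(\sigma(n_x)Y^jw)|\le(1+|x|)^cp(Y^jw),
\]
with $c$ independent of $j$. So $x\mapsto\ell(\sigma(n_x)w)$ is rapidly decreasing, and $w\mapsto\ell(\sigma(\cdot)w)_{|N_o}$ is the required map.
\end{proof}

\end{document}
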